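\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of Nash approximation in Runge domains]
{A short proof of Nash approximation of analytic sets in Runge domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamus and Bilski proved that a pure-dimensional analytic subset of a Runge domain is, on
relatively compact open sets, a limit of Nash sets containing any prescribed Nash subset. We
give a short proof that uses only classical function theory. The theorem is deduced from
Lempert's approximation theorem for maps by means of two kinds of identities. Lempert's
theorem is then proved, without any desingularization, by Artin's induction on the dimension.
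This induction becomes global after the substitution $t_j=z_j^M-z_q^M$.
\end{abstract}

\maketitle

\section{Introduction and main results}

By the theorems of Runge and Oka--Weil, holomorphic functions on suitable domains are limits
of polynomials. If the approximants must satisfy polynomial equations, then polynomials are too
rigid, and one uses Nash functions, that is, holomorphic branches of algebraic functions (see
\cite{A2}, \cite{DLS}, \cite{Lem}).

The corresponding problem for sets is to approximate an analytic set by branches of algebraic
sets. Bilski \cite{B1} solved it for sets that project properly onto a Runge domain of the same
dimension. Adamus and Bilski removed this hypothesis and added an interpolation condition. The
purpose of this paper is to give a simpler proof of their theorem. (The terminology is recalled
in Section~\ref{sec:prelim}.)

\begin{theorem}[{\cite[Thm.\,1.1]{AB}}]\label{thm:main}
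Suppose that $Y\subset X\subset\Omega\subset\C^q$, where $\Omega$ is a Runge domain, $X$ is
analytic in $\Omega$ of pure dimension $n$, and $Y$ is Nash in $\Omega$. If
$\Omega_0\Subset\Omega$ is open, then $X\cap\Omega_0$ is the limit, in the sense of holomorphic
chains, of a sequence of purely $n$-dimensional Nash subsets of $\Omega_0$, each of which
contains $Y\cap\Omega_0$.
\end{theorem}

The proof in \cite{AB} rests on the following theorem of Lempert, which is quoted there. We
prove it too.

\begin{theorem}[{cf.\ \cite[Thm.\,3.2]{Lem}}]\label{thm:maps}
Let $f:\Omega\to\C^p$ be holomorphic on a Runge domain $\Omega\subset\C^q$, and suppose that
$P(z,f(z))\equiv0$ for a polynomial map $P$. On each open $\Omega_0\Subset\Omega$, the map $f$
is a uniform limit of Nash maps $F_\nu$ with $P(z,F_\nu(z))\equiv0$.
\end{theorem}

Both stages of the argument are simplified. In passing from maps to sets we keep the plan of
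\cite{AB} (see also \cite{B3}): approximate the equations of $X$ while preserving some
identities, take the $n$-dimensional part of the new zero set, and examine it over a linear
projection of $Y$. The identities are different. To get convergence we preserve the linear
relations among generators of the ideal of $X$, a device familiar from the theory of flat
deformations. To get the inclusion of $Y$ we preserve one instance of the local Nullstellensatz
for each component of $Y$. This dispenses with the global R\"uckert lemma of \cite{AB}, the
$L^2$ division theorem, the approximation of a second analytic set, and the division into cases
according to $Y$. A reader who accepts Theorem~\ref{thm:maps} needs only
Section~\ref{sec:sets}.

Lempert derived Theorem~\ref{thm:maps}, in a more general form, from general N\'eron
desingularization \cite{Po}. Bilski and Parusi\'nski \cite{BP} found a geometric proof. It
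removes the hypersurface components of the preimage of the singular locus one at a time, using
normalization, a discriminant criterion and modifications akin to blowing up. We return instead
to Artin's local method \cite{A1}, \cite{A2}: divide by the square of a Jacobian minor, apply
induction to the remainders, and correct the error as in Tougeron's implicit function theorem
\cite{To}. For earlier elementary approximation results see \cite{vdD} in one variable, and
\cite{B2}, \cite{BS} for local and semi-global statements.

What confines Artin's method to germs is the Weierstrass preparation theorem. We show that
preparation and division become available on a whole polydisc if the linear projection
$\C^q\to\C^{q-1}$ is replaced by $z\mapsto(z_j^M-z_q^M)_{j<q}$ with $M$ large. Differences of
high powers are Bishop's device for constructing special analytic polyhedra \cite{Bi}. To our
knowledge, this use of them is new.

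Section~\ref{sec:prelim} lists the classical facts we need. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:sets}, and Theorem~\ref{thm:maps} in Section~\ref{sec:maps}, which does not
depend on Section~\ref{sec:sets}.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the maximum norm and $\Delta_r=\{\|z\|<r\}$. Basic local analytic
geometry (R\"uckert's Nullstellensatz, dimension, proper projections) is used freely; see
\cite{Ch}.

\subsection{Runge domains and Cartan's theorems}\label{sec:runge}
A \emph{Runge domain} is a domain of holomorphy $\Omega\subset\C^q$ such that the polynomials
are dense in $\OO(\Omega)$. For each compact $K\subset\Omega$ there is then a polynomial map
$\psi$ with $K\subset\{\|\psi\|<1\}\Subset\Omega$ \cite[Thm.\,2.7.3, Lemma\,2.7.4]{Ho}.

Cartan's theorems \cite[Ch.\,VII]{Ho} will be used in the following forms.
\begin{itemize}
\item[(A)] A coherent sheaf on a domain of holomorphy is generated by its global sections, and
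finitely many of them suffice over a relatively compact set. This applies to the ideal sheaf of
an analytic set, and to the sheaf of linear relations among finitely many holomorphic functions.
\item[(B)] A holomorphic function on a closed submanifold of a polydisc extends to the polydisc.
If $g_1,\dots,g_l$ generate the ideal sheaf of the submanifold, then every holomorphic function
on the polydisc that vanishes on the submanifold equals $\sum a_jg_j$ with global holomorphic
$a_j$.
\end{itemize}

\subsection{The Weierstrass theorems}
Let $D$ be an open polydisc, possibly of dimension $0$, and let $\Pi=D\times\{|s|<r\}$, where
$s\in\C$. Call $W\in\OO(D)[s]$ \emph{distinguished} if it is monic and, for each $t\in D$, all
roots of $W(t,\cdot)$ lie in $\{|s|<r\}$. The usual proofs by Cauchy integrals (see
\cite[\S1]{Ch}) give the Weierstrass theorems in this form.

\begin{theorem}\label{thm:W}
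If $v$ is holomorphic near $D\times\{|s|\le r\}$ and has no zeros on $D\times\{|s|=r\}$, then
$v|_\Pi$ is a unit of $\OO(\Pi)$ times a distinguished polynomial. If $W$ is distinguished, then
$\OO(\Pi)/(W)$ is a free $\OO(D)$-module with basis $s^l$, $0\le l<\deg W$.
\end{theorem}

\subsection{Nash maps and Nash sets}\label{sec:nash}
A holomorphic map is \emph{Nash} if its components are, locally, algebraic over the ring of
polynomials. Sums, products and compositions of Nash maps are Nash, and the implicit function
theorem holds in this class. A \emph{Nash subset} of an open set $U\subset\C^q$ is a set defined,
near each point of $U$, by finitely many Nash functions. Any union of irreducible components of
a Nash set is Nash. An irreducible Nash subset of $U$ of dimension $d$ is an irreducible
component of $B\cap U$ for some irreducible algebraic set $B$ of dimension $d$. For these facts
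see \cite{Tw}.

\subsection{Convergence in the sense of holomorphic chains}
Let $X$ and $X_\nu$ be analytic subsets of pure dimension $n$ of an open set $U\subset\C^q$. For
such sets, convergence of $X_\nu$ to $X$ \emph{in the sense of holomorphic chains} (\cite{Tw2},
\cite{AB}) means the following.
\begin{itemize}
\item[(a)] Each point of $X$ is a limit of points $a_\nu\in X_\nu$.
\item[(b)] Each compact subset of $U\setminus X$ misses $X_\nu$ for large $\nu$.
\item[(c)] Let $T\Subset U$ be a submanifold of dimension $q-n$, transversal to $X$ at a regular
point $a$, with $X\cap\overline T=\{a\}$. Then, for large $\nu$, the set $X_\nu$ meets $T$ in
exactly one point, counted with multiplicity.
\end{itemize}
These conditions pass to open subsets of $U$.

\section{Approximation of analytic sets}\label{sec:sets}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:maps}. We first note
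that, near a general point, a Nash subset of $X$ is cut out of $X$ by an algebraic cylinder.

\begin{lemma}\label{lem:point}
Let $X$ be analytic of pure dimension $n$ in an open set $U\subset\C^q$, and let $Y\subset X$ be
an irreducible Nash subset of $U$. There are a point $b\in Y$, a linear surjection
$\lambda:\C^q\to\C^n$, and algebraic sets $B\subset\C^q$, $C\subset\C^n$ such that:
\begin{itemize}
\item[(i)] $b$ is isolated in its fibre of $\lambda|_X$, and $\lambda|_Y$ is injective near $b$;
\item[(ii)] the sets $Y$, $B$ and $X\cap\lambda^{-1}(C)$ coincide near $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d=\dim Y$ and take $B$ as in Section~\ref{sec:nash}. Choose $\lambda$ so that $\lambda|_X$
has discrete fibres in a neighbourhood $V$ of some point of $Y$, and let $C$ be the Zariski
closure of $\lambda(B)$. Both $B\cap V$ and $X\cap\lambda^{-1}(C)\cap V$ have dimension at most
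$d$ and contain $Y\cap V$. So $Y\cap V$ is a union of irreducible components of each of them,
and (ii) holds on a dense open subset of $Y\cap V$. Having discrete fibres, $\lambda|_Y$ is an
immersion on a dense open subset of the regular part of $Y\cap V$. Take $b$ in both subsets.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:main}}
We may assume that $X\cap\Omega_0\ne\varnothing$ and $0<n<q$, since otherwise $X\cap\Omega_0$ is
Nash. Put $c=q-n$ and fix an open set $\Omega_1$ with $\Omega_0\Subset\Omega_1\Subset\Omega$.
Only finitely many irreducible components of $Y\cap\Omega_1$ meet $\Omega_0$. Call them
$Y_1,\dots,Y_k$.

\subsection*{Step 1} \emph{Construction of the approximating sets.}
By (A), there is a row $f=(f_1,\dots,f_m)$ of functions in $\OO(\Omega)$ generating the ideal
sheaf of $X$ over $\Omega_1$. Again by (A), there is a matrix $A$ over $\OO(\Omega)$ with
\begin{equation}\label{eq:rel}
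fA=0,
\end{equation}
whose columns generate the sheaf of relations among $f_1,\dots,f_m$ over $\Omega_1$.

For each $i$, apply Lemma~\ref{lem:point} to $Y_i\subset X\cap\Omega_1$; we omit the index $i$
from the resulting data. Write $B=\{\beta=0\}$ and $\lambda^{-1}(C)=\{\gamma=0\}$ with polynomial
maps $\beta$ and $\gamma$. By (ii) and the Nullstellensatz, for each component $\beta_j$ of
$\beta$ some power $\beta_j^N$ lies in the ideal $(f,\gamma)$ of the local ring at $b$. Applying
(A) to the sheaf of relations among $\beta_j^N,f,\gamma$, we get holomorphic $e_j,\sigma_j,\tau_j$
on $\Omega$ with
\begin{equation}\label{eq:null}
e_j\beta_j^N=f\cdot\sigma_j+\gamma\cdot\tau_j,\qquad e_j(b)\ne0.
\end{equation}

The identities \eqref{eq:rel} and \eqref{eq:null}, for all $i$ and $j$, form a finite polynomial
system in $z$ and $f,A,e_j,\sigma_j,\tau_j$. By Theorem~\ref{thm:maps}, it has Nash solutions
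$f_\nu,A_\nu,e_{j,\nu},\sigma_{j,\nu},\tau_{j,\nu}$ on $\Omega_1$ that converge uniformly to the
given solution. Let $X_\nu$ be the union of the $n$-dimensional irreducible components of
$\{z\in\Omega_1:f_\nu(z)=0\}$. It is a Nash subset of $\Omega_1$.

\subsection*{Step 2} \emph{The sets $X_\nu$ converge to $X\cap\Omega_1$.}
Condition (b) holds because $f$ has no zeros on $\Omega_1\setminus X$.

Let $a\in\Omega_1$ be a regular point of $X$. After renumbering, $g=(f_1,\dots,f_c)$ is a
submersion at $a$ and generates the ideal of $X$ there. Each $f_j$ with $j>c$ is therefore a
combination of $f_1,\dots,f_c$ near $a$. These relations are generated by the columns of $A$, so
the last $m-c$ rows of $A(a)$ are linearly independent. Hence there is a neighbourhood $V$ of
$a$ on which, for all large $\nu$, the last $m-c$ rows of $A_\nu$ are pointwise independent and
the first $c$ components $g_\nu$ of $f_\nu$ form a submersion. Since $f_\nu A_\nu=0$, the map
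$f_\nu$ vanishes at every zero of $g_\nu$ in $V$. Thus
\[
X_\nu\cap V=\{g_\nu=0\}\cap V.
\]

If $T$ is as in (c), then $g|_T$ has a simple zero at $a$. So, for a small neighbourhood
$V_0\subset V$ of $a$ and large $\nu$, the map $g_\nu$ has exactly one zero in $T\cap V_0$. This
zero is simple and tends to $a$. By (b), $X_\nu$ misses $\overline T\setminus V_0$ for large
$\nu$. This proves (c). It also proves (a) at regular points, and hence everywhere by density.

\subsection*{Step 3} \emph{For large $\nu$, the set $X_\nu$ contains $Y_i$.}
Choose linear coordinates in which $\lambda$ is the projection $\C^n\times\C^c\to\C^n$. By
Lemma~\ref{lem:point}, there is a product of balls $V=V'\times V''\Subset\Omega_1$, centred at
$b$, such that
\[
X\cap(\overline{V'}\times\partial V'')=\varnothing,\qquad
Y_i\cap V=B\cap V\subset\lambda^{-1}(C),
\]
$\lambda$ is injective on $Y_i\cap V$, and the $e_j$ have no zeros on $\overline V$. For large
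$\nu$, the $e_{j,\nu}$ have no zeros on $V$, and by Step~2 the set $X_\nu$ meets $V$ but not
$\overline{V'}\times\partial V''$. Then $\lambda:X_\nu\cap V\to V'$ is proper. Its source is
nonempty of pure dimension $n$, so it is onto.

Given $y\in Y_i\cap V$, choose $x\in X_\nu\cap V$ with $\lambda(x)=\lambda(y)$. Then
$f_\nu(x)=0$ and $\gamma(x)=0$, so the approximating version of \eqref{eq:null} gives
$\beta(x)=0$. Thus $x\in Y_i\cap V$, and $x=y$ by injectivity. We have shown that
$Y_i\cap V\subset X_\nu$. Since $Y_i$ is irreducible, $Y_i\subset X_\nu$.

After finitely many terms are discarded, the sequence $(X_\nu\cap\Omega_0)$ satisfies the
conclusion of the theorem. \qed

\section{Approximation of holomorphic maps}\label{sec:maps}

We now prove Theorem~\ref{thm:maps}, starting with a global form of Weierstrass preparation. Let
$q\ge1$. Let $u$ be holomorphic near $\overline{\Delta}_R\subset\C^q$, where $1<R<2$, and suppose
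that $u(0)\ne0$. For a positive integer $M$, put
\begin{align*}
\pi(z)&=(z_1^M-z_q^M,\dots,z_{q-1}^M-z_q^M),\\
\Gamma&=\{(\omega_1,\dots,\omega_{q-1},1):\omega_1^M=\dots=\omega_{q-1}^M=1\}.
\end{align*}
The point of the next lemma is that the relevant fibres of $\pi$ leave the unit polydisc
exponentially close to the lines $\C\omega$, $\omega\in\Gamma$, while the number of these lines
is only polynomial in $M$.

\begin{lemma}\label{lem:radius}
There are $M$ and $r\in(1,R)$ such that $K=\{\|\pi(z)\|\le2,\ |z_q|\le r\}$ is contained in
$\Delta_R$ and $u$ has no zeros on $K\cap\{|z_q|=r\}$.
\end{lemma}

\begin{proof}
Fix $1<r_1<r_2<R$. If $r\le r_2$ and $M$ is large, then $|z_j|^M\le r_2^M+2<R^M$ on $K$, so
$K\subset\Delta_R$.

Let $\omega^0$ lie in the torus $\{|\omega_1|=\dots=|\omega_q|=1\}$. As $u(0)\ne0$, the function
$\zeta\mapsto u(\zeta\omega^0)$ has no zeros on some circle $|\zeta|=r_3$ with $r_2<r_3<R$. By
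Theorem~\ref{thm:W}, for $\omega$ near $\omega^0$ and $|\zeta|<r_3$, the function
$u(\zeta\omega)$ is a unit times a monic polynomial in $\zeta$. The torus is compact, so there
are constants $\kappa>0$ and $k\ge1$ with the following property. For each $\omega$ in the
torus there is a set $E_\omega\subset\C$ of at most $k$ points such that
\[
|u(\zeta\omega)|\ge\kappa\delta^k\quad\text{whenever } |\zeta|\le r_2,\quad 0<\delta\le1,\quad
\operatorname{dist}(\zeta,E_\omega)\ge\delta.
\]
The set $\bigcup_{\omega\in\Gamma}E_\omega$ has at most $kM^{q-1}$ points. Hence some
$r\in[r_1,r_2]$ differs from the modulus of each of them by at least
\[
\delta_M=\frac{r_2-r_1}{2(kM^{q-1}+1)}.
\]
Thus $|u(\zeta\omega)|\ge\kappa\delta_M^k$ for $|\zeta|=r$ and $\omega\in\Gamma$.

Now let $z\in K$ with $|z_q|=r$. Then $|(z_j/z_q)^M-1|\le2r_1^{-M}$ for all $j$. Since
$|(1+x)^{1/M}-1|\le|x|$ for $|x|\le\frac12$, it follows, for large $M$, that
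$\|z-z_q\omega\|\le4r_1^{-M}$ for some $\omega\in\Gamma$. If $L$ is a Lipschitz constant for $u$
on $\Delta_R$, then
\[
|u(z)|\ge\kappa\delta_M^k-4Lr_1^{-M}.
\]
The right side is positive for large $M$.
\end{proof}

Fix such $M$ and $r$, and put
\[
D=\{t\in\C^{q-1}:\|t\|<2\},\qquad U=\{z:\pi(z)\in D,\ |z_q|<r\}.
\]
Then $\Delta_1\subset U\subset\Delta_R$. For $\rho\in\OO(D)[z]=\OO(D)[z_1,\dots,z_q]$, define
$\rho^*\in\OO(U)$ by $\rho^*(z)=\rho(\pi(z),z)$.

\begin{proposition}\label{prop:div}
There is $W\in\OO(D)[z]$ such that $w=W^*$ is divisible by $u$ in $\OO(U)$, $w(0)\ne0$, and
$\rho\mapsto\rho^*$ induces an isomorphism
\[
\OO(D)[z]\big/\big(t_1-\pi_1(z),\dots,t_{q-1}-\pi_{q-1}(z),\,W^2\big)
\longrightarrow\OO(U)/(w^2).
\]
\end{proposition}

\begin{proof}
Let $\phi(z)=(\pi(z),z_q)$ and $\Pi=D\times\{|s|<r\}$, so that $U=\phi^{-1}(\Pi)$ and
$K=\phi^{-1}(\overline\Pi)$. Up to a polynomial automorphism of the target, $\phi$ is the map
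$(z_1^M,\dots,z_{q-1}^M,z_q)$, which is the quotient map for the coordinatewise action of
$\Gamma$. So invariant holomorphic functions descend through $\phi$. Splitting a function
according to the characters of $\Gamma$ shows that $\OO(U)$ is a free $\OO(\Pi)$-module with
basis
\[
z^\alpha=z_1^{\alpha_1}\cdots z_{q-1}^{\alpha_{q-1}},\qquad 0\le\alpha_j<M.
\]

The invariant function $\prod_{\omega\in\Gamma}u(\omega z)$ on $\Delta_R$ equals $v\circ\phi$,
where $v$ is holomorphic on $\phi(\Delta_R)\supset\overline\Pi$. By Lemma~\ref{lem:radius}, $v$
has no zeros on $D\times\{|s|=r\}$. So $v|_\Pi$ is a unit times a distinguished polynomial
$W(t,s)$, which we regard as the element $W(t,z_q)$ of $\OO(D)[z]$. Then $w=W\circ\phi$ is a unit
times $\prod_\omega u(\omega z)$. This gives the first two assertions.

By Theorem~\ref{thm:W} applied to $W^2$, the monomials $z^\alpha z_q^l$ with $0\le l<2\deg W$
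form a basis of $\OO(U)/(w^2)$ over $\OO(D)$. The same monomials span the other quotient: reduce
first by $z_j^M\equiv t_j+z_q^M$ and then modulo the monic polynomial $W^2$. Hence the map is
bijective.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:maps}}
In Steps 1--3 we treat polydiscs $\Omega=\{\|z\|<\mathrm{const}\}$, by induction on $q$. The case
$q=0$ is trivial, so let $q\ge1$. Step 4 gives the general case.

\subsection*{Step 1} \emph{Choice of equations.}
Let $Z$ be the Zariski closure of the graph of $f$ in $\C^q\times\C^p$, with coordinates $(z,y)$.
It is irreducible, and $P$ vanishes on it. Let $c$ be its codimension. If $c=0$, the Taylor
polynomials of $f$ will do, so assume that $c\ge1$.

The points $a$ for which $(a,f(a))$ is regular on $Z$ are dense in $\Omega$. Take one close to
the centre. After a translation and a dilation we have $a=0$, $\Omega_0\subset\Delta_\theta$ and
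$\overline\Delta_R\subset\Omega$, where $\theta<1<R<2$.

Choose polynomials $G=(G_1,\dots,G_c)$ that vanish on $Z$ and have independent differentials at
$(0,f(0))$. Then $Z=\{G=0\}$ near that point. Differentiating $G(z,f(z))=0$ gives $G_z=-G_yf'$
along the graph. So some $c\times c$ minor $u(z)$ of $G_y(z,f(z))$ satisfies $u(0)\ne0$. Take
$\pi,D,U,W,w$ for this $u$ as above. Since $u$ divides $w$, Cramer's rule gives a $p\times c$
matrix $S$ over $\OO(U)$ with $G_y(z,f)S=wI$. In other words, the pair $h=(f,S)$ satisfies
$\Phi(z,h,w)=0$, where $\Phi$ is the polynomial map
\[
\Phi\big(z,(y,S),w\big)=\big(G(z,y),\ G_y(z,y)S-wI\big).
\]

\subsection*{Step 2} \emph{A Nash solution modulo $w^2$.}
By the surjectivity in Proposition~\ref{prop:div}, $h=\rho^*+w^2g$, where $\rho$ has entries in
$\OO(D)[z]$ and $g$ has entries in $\OO(U)$. There is a polynomial map $\Psi$ such that,
identically in all variables,
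\begin{equation}\label{eq:taylor}
\Phi(z,\rho+w^2g,w)=\Phi(z,\rho,w)+w^2\Psi(z,\rho,g,w).
\end{equation}
Hence $w^2$ divides $\Phi(z,\rho^*,w)$. By the injectivity in Proposition~\ref{prop:div},
\begin{equation}\label{eq:ind}
\Phi(z,\rho,W)=W^2\mu+\sum_{j<q}\big(t_j-\pi_j(z)\big)\xi_j
\end{equation}
for some $\mu,\xi_j$ with entries in $\OO(D)[z]$.

Comparing coefficients of the monomials in $z$ turns \eqref{eq:ind} into finitely many
polynomial equations in $t$ and the coefficients of $\rho,W,\mu,\xi_j$. These coefficients are
holomorphic functions of the $q-1$ variables $t$. By induction, on a neighbourhood of the compact
set $\pi(\overline\Delta_\theta)\subset D$ they are uniform limits of Nash functions satisfying
the same equations. This gives solutions $\rho_\nu,W_\nu,\mu_\nu,\xi_{j,\nu}$ of \eqref{eq:ind}.
Let $g_\nu$ be the Taylor polynomials of $g$ at $0$. They converge uniformly on $\Delta_\theta$,
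because $\Delta_1\subset U$. Define Nash maps on $\Delta_\theta$ by
\[
w_\nu=W_\nu^*,\qquad (f_\nu,S_\nu)=\rho_\nu^*+w_\nu^2g_\nu,\qquad
\epsilon_\nu=\mu_\nu^*+\Psi(z,\rho_\nu^*,g_\nu,w_\nu).
\]
They converge uniformly to bounded maps $w$, $(f,S)$ and $\epsilon$. By \eqref{eq:taylor} and
\eqref{eq:ind},
\[
\Phi\big(z,(f_\nu,S_\nu),w_\nu\big)=w_\nu^2\epsilon_\nu .
\]
In the limit $w^2\epsilon=0$, and so $\epsilon=0$ because $w(0)\ne0$. Writing
$\epsilon_\nu=(\epsilon_\nu',\epsilon_\nu'')$, we have
\begin{equation}\label{eq:approx}
G(z,f_\nu)=w_\nu^2\epsilon_\nu',\qquad G_y(z,f_\nu)S_\nu=w_\nu(I+w_\nu\epsilon_\nu''),
\end{equation}
with $\epsilon'_\nu,\epsilon''_\nu\to0$ uniformly on $\Delta_\theta$.

\subsection*{Step 3} \emph{An exact solution.}
For $x\in\C^c$, Taylor's formula and \eqref{eq:approx} give
\[
G(z,f_\nu+w_\nu S_\nu x)=w_\nu^2\big(x+H_\nu(z,x)\big),\qquad
H_\nu=\epsilon_\nu'+w_\nu\epsilon_\nu''x+Q_\nu(z,x).
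\]
Here $Q_\nu$ is a polynomial in $x$, of degree at most $\deg G$, with no constant or linear term.
Its coefficients are Nash on $\Delta_\theta$ and bounded uniformly in $z$ and $\nu$. So there is
$\eta>0$ such that, for large $\nu$ and all $z\in\Delta_\theta$, we have
$\|\epsilon'_\nu(z)\|\le\eta/4$ and $\|\partial_xH_\nu\|\le\frac12$ on $\{\|x\|\le\eta\}$. By the
contraction principle, the equation $x+H_\nu(z,x)=0$ has a unique solution $x_\nu(z)$ in this
set, and $\|x_\nu(z)\|\le2\|\epsilon'_\nu(z)\|$. By the implicit function theorem, $x_\nu$ is
Nash.

The Nash maps $F_\nu=f_\nu+w_\nu S_\nu x_\nu$ converge to $f$ uniformly on $\Delta_\theta$ and
satisfy $G(z,F_\nu)=0$. Recall that $Z=\{G=0\}$ near $(0,f(0))$. Hence, for large $\nu$, we have
$P(z,F_\nu(z))=0$ for $z$ near $0$, and therefore on all of $\Delta_\theta$. This completes the
induction.

\subsection*{Step 4} \emph{Arbitrary Runge domains.}
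We use Oka's embedding into a polydisc, as in \cite{Lem} and \cite{BP}. Choose a polynomial map
$\psi:\C^q\to\C^N$ with $\Omega_0\Subset\Omega'=\{\|\psi\|<1\}\Subset\Omega$. After a dilation
$\Omega'\subset\Delta_1$, so by adding components we may assume that $\psi_j=z_j$ for $j\le q$.
For $x\in\C^N$ write $x'=(x_1,\dots,x_q)$. Then $\psi$ maps $\Omega'$ biholomorphically onto the
closed submanifold of $\Delta_1\subset\C^N$ whose ideal sheaf is generated by the functions
$x_j-\psi_j(x')$, $j>q$. By (B), there are holomorphic maps $\tilde f,a_j$ on this polydisc such
that $\tilde f\circ\psi=f$ on $\Omega'$ and
\[
P\big(x',\tilde f(x)\big)=\sum_{j>q}\big(x_j-\psi_j(x')\big)a_j(x).
\]
By the polydisc case, this system has Nash solutions $\tilde f_\nu,a_{j,\nu}$ converging
uniformly to $\tilde f,a_j$ on a neighbourhood of $\psi(\overline\Omega_0)$. The maps
$F_\nu=\tilde f_\nu\circ\psi$ are Nash on $\Omega_0$, converge uniformly to $f$, and satisfy
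$P(z,F_\nu(z))=0$. \qed

\end{document}
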